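\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{algorithmic}
\usepackage{algorithm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title[Canonical Eisenstein polynomials]{Canonical Eisenstein polynomials, identification of
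extensions in almost linear time and number of isomorphism classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Eisenstein polynomial, normal form, totally ramified extension, automorphism group,
algorithm, enumeration of local fields}
\subjclass[2020]{11S15, 11Y40, 11S31}

\begin{abstract}
Let $K$ be a local field with finite residue field. A totally ramified extension of degree $n$
may appear several times in Monge's family of reduced Eisenstein polynomials. We show that
sharpening the reduction condition on at most $\log_2n$ digits, each new condition depending
only on the preceding digits, leaves exactly one polynomial for each isomorphism class.

This polynomial and the automorphism group of the extension can be computed deterministically
in almost linear time, which is $n(\log n)^{O(1)}$ over a fixed $p$-adic field. The family can
be listed without repetitions at the same cost per polynomial.

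Finally we give a formula for the exact number of isomorphism classes with any prescribed
Hasse-Herbrand function, when $K$ has characteristic $p$ or is at most tamely ramified over
$\Q_p$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to describe a family containing exactly one Eisenstein polynomial
for each isomorphism class of totally ramified extensions of a local field $K$, to compute its
members in almost linear time, and to count them. Our starting point is Theorem 1 of
\cite{Mon14}, which develops ideas of Krasner. It says that an extension $L/K$ of degree $n$ is
generated by exactly $B_{L/K}/\#\Aut(L/K)$ \emph{reduced} polynomials, for an explicit integer
$B_{L/K}\leq n$, and that they are all found by a reduction algorithm with $B_{L/K}$ branches.
Monge observes that removing the redundancy appears to be as hard as computing $\#\Aut(L/K)$.

Families without redundancy are known in degree $p$ \cite{Ama71}, and for extensions of degree
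$p^k$ with two indices of inseparability \cite{FK21}. In general degree Gu\`ardia, Jones,
Keating, Pauli, Roberts and Roe \cite{GJK26} obtain a distinguished polynomial by computing
reduced polynomials of $L$ and keeping the first one in a total order. They list the extensions
by applying this procedure to a redundant list and deleting the duplicates.

Our polynomial is also the first one in a total order, so the mere existence of such a choice
is not new. We show however that it is characterized one digit at a time. The automorphism
group of $\cO_L/\kp_L^c$, which is determined by the digits of level $<c$, acts by affine maps
on the possible digits of level $c$, and the digit has to be the least in its orbit. Monge's
multiplicity then splits as a product of contributions of single digits (Theorem \ref{theo1}).

This makes it possible to reduce without branching. Combined with a method for doubling the
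number of completed reduction steps, it gives the canonical polynomial and the group
$\Aut(L/K)$ in a time almost linear in the length of the input, and it lists the extensions at
the same cost per extension (Theorem \ref{theo2}). Over a fixed $p$-adic field this time is
$n(\log n)^{O(1)}$. By comparison, when $B_{L/K}=n$ the outputs of Monge's algorithm already
have $n^2$ coefficients.

In the last section we determine the size of the family. The number of classes with a given
Hasse-Herbrand function is known when each class is weighted by $1/\#\Aut(L/K)$, see
\cite{Sin15,GJK25}. The unweighted number was found in \cite{Mon11}, after partial results in
\cite{HK04}, when only the ramification index and the residue degree are prescribed; the
refinement by discriminant is left there for later work. Theorem \ref{theo3} gives the
unweighted number for every Hasse-Herbrand function, hence for every discriminant, when $K$ has
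characteristic $p$ or $p\nmid e_K$. In particular it gives the cardinality of all the families
of extensions of $\Q_p$ defined in \cite{GJK25}. For the other base fields one density in the
formula remains unevaluated, while Theorems \ref{theo1} and \ref{theo2} hold for every $K$.

\subsection{Notation}
The field $K$ has ring of integers $\cO_K$, a fixed uniformizer $\pi_K$, and residue field
$\kappa$ of characteristic $p$ and cardinality $q$. We put $e_K=v_K(p)$, which is $\infty$ in
characteristic $p$, with the convention $0\cdot\infty=0$. We identify $\kappa$ with the set of
multiplicative representatives, and fix a total order on $\kappa$ with least element $0$. All
extensions are separable.

Let $f=\sum f_iT^i$ be a monic Eisenstein polynomial of degree $n\geq2$, let $\pi$ be a root,
$L=K(\pi)$ and $s=v_p(n)$. We write $v$ for the normalized valuation of $L$, extended to an
algebraic closure, $\kp$ for the maximal ideal of $\cO_L$, $U_m=1+\kp^m$, and $d=v(f'(\pi))$
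for the exponent of the different. The Hasse-Herbrand function $\phi_{L/K}$, whose inverse is
$\psi_{L/K}$, is given by
\[
  w(r):=n(1+\phi_{L/K}(r))=\sum_\sigma\min\{1+r,\ v(\sigma\pi-\pi)\}\qquad(r\geq0),
\]
where $\sigma$ runs over the $K$-embeddings of $L$. The \emph{breaks} are the numbers
$v(\sigma\pi-\pi)-1$ for $\sigma\neq1$, and they are smaller than $d$. The function $w$ is
concave with $w(0)=n$, and we put $M=w(d)=2d+1$.

Write $f(\pi(1+Y))=\sum_{k\geq1}b_kY^k$, so that $b_k=\sum_i\binom ikf_i\pi^i$, and put
\[
  \lambda_i(r)=\min_{1\leq k\leq i}\Big\{v\Big(\binom ik\Big)+kr\Big\}
  =\min_{0\leq k\leq v_p(i)}\{(v_p(i)-k)e_L+p^kr\},\qquad\lambda_0=\infty.
\]
The function $\lambda_i$ is concave and subadditive, it depends only on $v_p(i)$, and it is
non-decreasing in $v_p(i)$. The non-zero summands of $b_k$ have distinct valuations, so
\begin{equation}\label{eq_w}
  w(r)=\min_k\{v(b_k)+kr\}=\min_{1\leq i\leq n}\{v(f_i)+i+\lambda_i(r)\}.
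\end{equation}
In particular the slopes of $w$ divide $p^s$, and there are at most $s$ positive breaks.

The \emph{weight} of $h=\sum h_iT^i\in\cO_K[T]$ is $\mu(h)=\min\{v(h_i)+i\}$, and $J_c$ is the
ideal of polynomials of weight $\geq c$. If $\deg h<n$ then $\mu(h)=v(h(\rho))$ for every
uniformizer $\rho$ of $L$. For $c=nj+i$ with $0\leq i<n$ put $X_c=\pi_K^jT^i$. We can write
uniquely
\[
  f=T^n+\sum_{c\geq n}f[c]X_c,\qquad f[c]\in\kappa,
\]
and we call $f[c]$ the \emph{digit} of \emph{level} $c$. The digits of an element of $\cO_L$
are defined in the same way, using the $X_c(\pi)$.

\section{Automorphisms of truncated rings and the family of canonical polynomials}
\label{sec2}

We first recall the reduced polynomials. For an integer $m\geq1$ let $S_m(\theta)$ be the
residue of $f(\pi(1+\theta\pi^m))/X_{w(m)}(\pi)$. It is a non-zero additive polynomial in
$\theta$, and it is a monomial unless $m$ is a break \cite[Prop. 2]{Mon14}. For $c>n$ put
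$I_c=S_m(\kappa)$ if $c=w(m)$ for an integer $m$, and $I_c=0$ otherwise. We say that $f$ is
\emph{reduced} at $c$ if $f[c]$ is the least element of $f[c]+I_c$, and reduced at $n$ if
$f[n]$ is the least element of $f[n](\kappa^\times)^n$. The polynomials reduced at all levels
are those of \cite{Mon14}, for one choice of the representatives, and
\[
  B_{L/K}=\gcd(n,q-1)\prod_{m\geq1}\#\ker(S_m:\kappa\to\kappa)\ \leq\ n.
\]

\subsection{The action on a digit}
For $c>n$ let $G_c$ be the group of automorphisms of the $\cO_K$-algebra
$\cO_K[T]/(f,J_c)=\cO_L/\kp^c$. Its elements are the substitutions $T\mapsto F(T)$, with
$F\in T\cO_K[T]$, for which $\rho=F(\pi)$ satisfies $v(f(\rho))\geq c$. This inequality forces
$\rho\equiv\zeta\pi\pmod{\kp^2}$ for some $\zeta\in\kappa$ with $\zeta^n=1$. Let $b$ be the
residue of $f(\rho)/X_c(\pi)$. Since $f'(\rho)\in\kp$, both $\zeta$ and $b$ depend only on
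$\rho$ modulo $\kp^c$, that is on the element $\gamma\in G_c$ defined by $F$.

The substitution $F$ is also an automorphism of the ring $\cO_K[T]/J_{c+1}$. In this ring
consider the elements $f^{(a)}=f+(a-f[c])X_c$ for $a\in\kappa$. They generate distinct ideals,
because $X_c$ has valuation $c$ at a root of any Eisenstein polynomial of degree $n$. We have
$X_c\circ F=\zeta^cX_c$ and $f\circ F=Qf+bX_c$ for some $Q$. Comparing the constant terms gives
$Q(0)\equiv1\pmod{\pi_K}$, so $QX_c=X_c$ and
\begin{equation}\label{eq_action}
  f^{(a)}\circ F=Qf^{(\gamma a)},\qquad\text{where}\quad\gamma a=f[c]+b+\zeta^c(a-f[c]).
\end{equation}
Thus the substitutions permute the ideals $(f^{(a)})$, and \eqref{eq_action} is an action of
$G_c$ on $\kappa$. Neither $G_c$ nor the elements $f^{(a)}$ involve the digits of $f$ of level
$\geq c$.

If $g$ is the minimal polynomial of a uniformizer $\rho$, then $\mu(f-g)=v(f(\rho))$. Hence $g$
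agrees with $f$ below level $c$ exactly when $\rho$ defines an element $\gamma\in G_c$. In this
case \eqref{eq_action} gives $f^{(a)}(\rho)\in\kp^{c+1}$ for $a=\gamma^{-1}f[c]$, so
$g[c]=\gamma^{-1}f[c]$. We have proved the following.

\begin{prop}\label{prop_orbit}
The group $G_c$ and its action on $\kappa$ depend only on the digits of $f$ of level $<c$. As
$g$ runs over the Eisenstein polynomials generating $L$ and agreeing with $f$ below level $c$,
the digit $g[c]$ runs over the orbit $\Omega_c=G_c\cdot f[c]$.
\end{prop}

Put $G_c^0=G_c$, and for $m\geq1$ let $G_c^m$ be the normal subgroup given by the
$\rho\in\pi U_m$. For $m\leq c-2$ a class in $G_c^m/G_c^{m+1}$ is determined by its
\emph{leading coefficient}, which is $\zeta$ if $m=0$ and the residue of $(\rho/\pi-1)/\pi^m$
otherwise. Let $m(c)$ be the least integer $m$ with $w(m)\geq c$, so $m(c)\leq c-2$. The
definition of $S_m$ gives at once the next lemma.

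\begin{lemma}\label{lem_filt}
Every $\rho\in\pi U_{m(c)}$ defines an element of $G_c$, and $G_c^{m(c)}$ acts on $\kappa$ as
the group of translations by $I_c$. For $1\leq m<m(c)$ the leading coefficients of $G_c^m$ are
roots of $S_m$, so $G_c^m=G_c^{m+1}$ unless $m$ is a break.
\end{lemma}

In particular $\Omega_c$ is a union of cosets of $I_c$, and two polynomials generating $L$ and
agreeing below level $c$ have the same $I_c$.

\subsection{Canonical polynomials}

\begin{definition}
An Eisenstein polynomial $f$ is \emph{canonical} if it is reduced at $n$ and, for each $c>n$,
the digit $f[c]$ is the least element of its orbit under $G_c$.
\end{definition}

By Proposition \ref{prop_orbit}, this says that the sequence of digits of $f$ is
lexicographically least among the Eisenstein polynomials generating $L$. Such a polynomial is
unique. It exists because the uniformizers of $L$ form a compact set, on which each digit of
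the minimal polynomial is locally constant.

We now compute the product of the sizes of the orbits. An element of $G_c$ fixes $f[c]$ exactly
when $b=0$, and then all the $q$ lifts of $\rho$ modulo $\kp^{c+1}$ define elements of
$G_{c+1}$. Therefore
\[
  \#G_{c+1}=q\cdot\#G_c/\#\Omega_c,\qquad\text{while}\qquad\#G_{n+1}=\gcd(n,q-1)\,q^{n-1}.
\]
For a uniformizer $\rho$ we have $v(f(\rho))=w(r)$, where $1+r=\max_\sigma v(\rho-\sigma\pi)$.
So $v(f(\rho))\geq M$ means that $v(\rho-\sigma\pi)\geq d+1$ for some $\sigma$. As $d$ exceeds
all the breaks, $\sigma$ is unique, and $\sigma\pi\in L$ by Krasner's lemma. Consequently
\begin{equation}\label{eq_aut}
  G_M/G_M^d\cong\Aut(L/K),\qquad\#G_M=q^d\cdot\#\Aut(L/K).
\end{equation}
We obtain
\[
  \prod_{n<c<M}\#\Omega_c=\frac{\gcd(n,q-1)\,q^{d-1}}{\#\Aut(L/K)},\qquad
  \prod_{n<c<M}\#I_c=\prod_{m=1}^{d-1}\frac q{\#\ker S_m}.
\]
For $c\geq M$ we have $I_c=\Omega_c=\kappa$. Dividing the two products gives the first result.

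\begin{theo}\label{theo1}
Each totally ramified extension $L/K$ is generated by exactly one canonical polynomial. This
polynomial is reduced, its digits of level $\geq M$ vanish, and
\[
  \prod_{c>n}\frac{\#\Omega_c}{\#I_c}=\frac{B_{L/K}}{\#\Aut(L/K)}.
\]
The factors are integers, so the orbit $\Omega_c$ is larger than the coset $f[c]+I_c$ for at
most $\log_2n$ levels $c$.
\end{theo}

\begin{remark}\label{rmk_box}
The dependence of the conditions on the preceding digits cannot be avoided. The quartic
extensions of $\Q_2$ with breaks $2$ and $4$ all have the same polynomials $S_m$, and we will
see that they form $20$ classes. On the other hand, the cardinality of a finite non-empty
family defined by independent conditions on binary digits is a power of $2$.
\end{remark}

\subsection{Polynomials with a given Hasse-Herbrand function}\label{sec_box}
We will need the following known description, see \cite{PS17,GJK25}. Let $c=nj+i>n$. If
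$v_p(c)<s$ then $\lambda_c=\lambda_i$, and otherwise both $c+\lambda_c$ and $c+\lambda_i$
exceed $n+\lambda_n$. So \eqref{eq_w} can be rewritten as
\[
  w=\min\{c+\lambda_c:f[c]\neq0\}.
\]
Given a function $\phi$ with $\phi(0)=0$ and final slope $1/n$, put $w=n(1+\phi)$. Call a level
$c\geq n$ \emph{allowed} if $c+\lambda_c\geq w$, and \emph{required} if moreover equality holds
on some interval of positive length. Two levels cannot be required on the same interval.
Indeed, comparing the intercepts shows that they would be congruent modulo $n$, and then one of
the two functions is strictly larger than the other.

Hence $\phi$ occurs over $K$ if and only if $w$ is the minimum of the $c+\lambda_c$ over the
allowed levels. In this case the polynomials with function $\phi$ are those whose digits vanish
at the levels which are not allowed, and do not vanish at the required ones.

\section{Computation of the canonical polynomial}

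In this section $K$ is fixed, and we count bit operations on a random access machine. In
characteristic $0$ we assume $K$ to be given so that arithmetic on the digits of
$\cO_K/\pi_K^N$ takes time polynomial in $N$. The input consists of the digits of $f$ of level
$<M$, and all computations take place in $\cO_L/\kp^M$. So the coefficients are needed modulo
$\pi_K^N$ with $N=\lceil M/n\rceil$. In characteristic $0$ we have $d\leq n-1+nse_K$, hence
$N=O(\log n)$.

We call a task \emph{fast} if it can be done deterministically in time $n(\log n)^{O(1)}$ when
$K$ has characteristic $0$, and in time $O(d^{1+\varepsilon})$, for every $\varepsilon>0$, when
$K$ has characteristic $p$. A sequence of $(\log d)^{O(1)}$ fast tasks is fast.

\subsection{Change of uniformizer}

\begin{lemma}\label{lem_comp}
Let $\rho=F(\pi)$ be a uniformizer. Modulo $\kp^M$, it is fast to compute $h(\rho)$ for a
polynomial $h$ of degree $\leq n$, and to write a given $z\in\cO_L$ as $h(\rho)$ with
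$\deg h<n$. In particular it is fast to compute the minimal polynomial of $\rho$ modulo $J_M$.
\end{lemma}

\begin{proof}
In characteristic $0$ we use \cite[Theorem 1]{KL24}: over any commutative ring, power series
can be composed modulo $T^\ell$ with $\ell(\log\ell)^{O(1)}$ ring operations. Since
$T^{nN}\in(f,\pi_K^N)$, it suffices to compute $h\circ F$ modulo $(T^{nN},\pi_K^N)$ and to
divide by $f$.

In characteristic $p$ we use \cite[Theorem 7.1]{KU11}: over a finite ring $A=\F_p[Z]/(E)$ in
which $(n+1)^2$ elements with invertible differences are available, composition modulo a monic
polynomial of degree $n$ costs $O(n^{1+\varepsilon})(\log\#A)^{1+o(1)}$. Enlarge $N$ to a power
of $p$, and $\kappa$ to a field $\F_p(\alpha)$ of degree $O(\log n)$ with enough elements. If
$P$ is the minimal polynomial of $\alpha$, then $Z\mapsto\alpha+\pi_K$ identifies
$\F_p[Z]/(P(Z^N))$ with $\F_p(\alpha)[\pi_K]/(\pi_K^N)$, and the conversion is a Taylor shift.

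Modulo $\pi_K$, the equation $h(\rho)=z$ is solved by a reversion and a composition in
$\kappa[T]/(T^n)$, and reversion reduces to composition \cite{BK78}. To solve it modulo
$\pi_K^{2k}$ we solve it modulo $\pi_K^k$, replace $z$ by $(z-h(\rho))/\pi_K^k$, and solve
again modulo $\pi_K^k$. This recursion loses a logarithmic factor. Taking $z=-\rho^n$ gives the
minimal polynomial.
\end{proof}

\subsection{Many reduction steps at once}
A reduction step of \cite{Mon14} uses the effect of $u\in U_m$ on the digit of level $w(m)$.
This effect is in fact additive on all the levels below $w(2m)$. The proof of part (3) below
follows the idea of \cite[Theorem 2]{Mon14}; see \cite{Kea17} for related congruences.

\begin{lemma}\label{lem_lin}
Let $m\geq1$, let $u=1+y$ and $u'$ be in $U_m$, and let $g$ be the minimal polynomial of
$\pi u$. Then modulo $\kp^{w(2m)}$ we have
\begin{enumerate}
\item $f(\pi uu')\equiv f(\pi u)+f(\pi u')$,
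\item $f(\pi u)\equiv\sum_{p^k\leq n}b_{p^k}y^{p^k}$,
\item $(f-g)(\pi)\equiv f(\pi u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two sides of (1) differ by $\sum f_i\pi^i(u^i-1)(u'^i-1)$, and we conclude by \eqref{eq_w}
because $2\lambda_i(m)\geq\lambda_i(2m)$. If $j$ is not a power of $p$ and $k=v_p(j)$, then
\[
  v\Big(\binom ij\Big)+jm\geq\max\{0,v_p(i)-k\}e_L+2p^km\geq\lambda_i(2m),
\]
which gives (2).

For (3) put $\mu'(h)=\min_i\{v(h_i)+i+\lambda_i(m)\}$. This is the weight of $h(T+TY)-h(T)$
when $Y$ is given weight $m$. Hence
\[
  \mu'(hh')\geq\min\{\mu'(h)+\mu(h'),\ \mu(h)+\mu'(h')\},\qquad
  v(h(\pi u)-h(\pi))\geq\mu'(h),
\]
for any polynomials $h,h'$. Let $\cM$ be the module of polynomials with $\mu\geq w(m)$ and
$\mu'\geq w(2m)$; it is spanned by monomials. Write $y=D(\pi)$ with $\mu(D)\geq m$, so that
$\mu'(D)\geq2m$. By the binomial formula $(1+D)^i-1$ has $\mu\geq\lambda_i(m)$ and
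$\mu'\geq\lambda_i(2m)$. Therefore $H=\sum f_iT^i((1+D)^i-1)$ is in $\cM$, and
$H(\pi)=f(\pi u)$.

We claim that the remainder $H_0$ of the division of $H$ by $f$ is in $\cM$ too. A step of the
division replaces a monomial $aT^j\in\cM$, $j\geq n$, by the monomials $-af_iT^{j-n+i}$ with
$i<n$, whose weight is not smaller. We have
$\lambda_{j-n+i}\geq\min\{\lambda_j,\lambda_n,\lambda_i\}$, so by \eqref{eq_w} they have
$\mu'\geq\min\{w(2m),\,2w(m)-n\}$. This minimum is $w(2m)$ by concavity, which proves the
claim.

It follows that $H_0(\pi u)\equiv H_0(\pi)=f(\pi u)=(f-g)(\pi u)$. As $H_0$ and $f-g$ have
degree $<n$, they are congruent modulo $J_{w(2m)}$, and we evaluate at $\pi$.
\end{proof}

Let $m\leq a<b\leq\min\{2m,d\}$ be integers. By part (1), the map $u\mapsto f(\pi u)$ is a
homomorphism $U_a/U_b\to\kp^{w(a)}/\kp^{w(b)}$. Given $z\in\kp^{w(a)}/\kp^{w(b)}$, the
following algorithm returns $u\in U_a/U_b$ such that each digit of $z-f(\pi u)$, of level $c$
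say, is least in its coset modulo $I_c$. This follows from additivity, by induction on $b-a$.

\begin{algorithm}[H]
\caption{$Block(a,b,z)$}
\begin{algorithmic}
\IF{$b=a+1$}
\RETURN $1+\theta\pi^a$, with $\theta\in\kappa$ such that $z[w(a)]-S_a(\theta)$ is least
\ENDIF
\STATE $a'\gets\lfloor(a+b)/2\rfloor$
\STATE $u\gets$ a lift to $U_a/U_b$ of $Block(a,a',z\bmod\kp^{w(a')})$
\STATE $z'\gets z-f(\pi u)$, with the digits of level $<w(a')$ deleted
\RETURN $u\cdot Block(a',b,z')$
\end{algorithmic}
\end{algorithm}

Put $\ell=w(b)-w(a)\geq b-a$. We claim that, once the $b_{p^k}$ are computed, the work outside
the recursive calls costs $\ell(\log d)^{O(1)}$. We store $u$ through $y=u-1$, and we evaluate
$f(\pi u)$ by part (2). Each of its $O(\log n)$ terms has valuation $\geq w(a)$, so only the
first $\ell$ digits of each factor are needed. Thus it suffices to add and multiply elements
given by $\ell$ consecutive digits in time $\ell(\log d)^{O(1)}$.

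If $\ell\geq n$ we factor out powers of $\pi_K$ and compute modulo $f$ and
$\pi_K^{O(\ell/n)}$. If $\ell<n$ we write the elements as $X_c(\pi)y'$ with
$y'\in\cO_L/\kp^\ell=\kappa[T]/(T^\ell)$. Putting $\eta=\pi^n/\pi_K$, the product
$X_c(\pi)X_{c'}(\pi)$ is $X_{c+c'}(\pi)$ or $\eta X_{c+c'}(\pi)$. So we pass between $y'$ and
the digits by multiplying a final segment by $\eta^{\pm1}$, and each operation takes a bounded
number of operations in $\kappa[T]/(T^\ell)$. This proves the claim. The values of $\ell$ at a
given depth of the recursion add up to at most $M$, so $Block$ is fast.

Now take $a=m$ and $b=\min\{2m,d\}$, and let $z$ have the digits of $f$ in the range
$[w(a),w(b))$. By part (3), in this range the minimal polynomial of $\pi u$ has the digits of
$z-f(\pi u)$, while its lower digits are those of $f$. The groups $I_c$ do not change when
$\pi$ is multiplied by an element of $U_1$, because the leading terms of $\pi$ and of the
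$\sigma\pi-\pi$ do not change. We replace $\pi$ by $\pi u$ using Lemma \ref{lem_comp}, double
$m$, and repeat. Starting from $m=m(c)$, after $O(\log d)$ stages we obtain the following.

\begin{prop}\label{prop_reduce}
Given a uniformizer $\rho$ and a level $c>n$, it is fast to compute an element
$Reduce(\rho,c)\in\rho U_{m(c)}$ whose minimal polynomial agrees with that of $\rho$ below $c$
and is reduced at all levels in $[c,M)$.
\end{prop}

\subsection{Reduction without branching}
We represent $G_c$ by a chain of transversals, as Sims does for permutation groups
\cite{Sim70}. A \emph{table of level $c$} has one row for each $m<m(c)$ with
$G_c^m\neq G_c^{m+1}$, formed by polynomials $F$ representing the classes of $G_c^m/G_c^{m+1}$.
By Lemma \ref{lem_filt} it has at most $s+1$ rows, each with at most $q$ entries.

We say that we have \emph{reached level $c$} if the minimal polynomial $f$ of the current
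uniformizer $\pi$ agrees with the canonical one below $c$, it is reduced below $M$, and a table
of level $c$ is known. We advance by two kinds of steps.

\medskip\noindent\emph{Skipping.}
Replace each entry $\rho=F(\pi)$ by $Reduce(\rho,c)$, which has the same leading coefficient,
and compute its minimal polynomial $g$. Let $c'$ be the least among $M$, the weights
$\mu(f-g)$, and the numbers $w(t)\geq c$ with $t$ an integer break. We claim that we have
reached level $c'$.

Let $c\leq c''\leq c'$. The new entries define elements of $G_{c''}$. For $m<m(c)$ they realize
all the leading coefficients of $G_c^m$, hence all those of $G_{c''}^m$. No integer $m$ with
$m(c)\leq m<m(c'')$ is a break. So the entries form a table of level $c''$. If $c''<c'$ they
also fix $f[c'']$. Since they generate $G_{c''}$ modulo the normal subgroup $G_{c''}^{m(c'')}$,
we get $\Omega_{c''}=f[c'']+I_{c''}$, and $f[c'']$ is already the least element of this set.
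The claim follows.

If $c'=\mu(f-g)<M$ for some entry, then $f[c']$ and $g[c']$ are distinct elements of
$\Omega_{c'}$, each least in its coset. So $c'$ is one of the at most $\log_2n$ exceptional
levels of Theorem \ref{theo1}.

\medskip\noindent\emph{Selecting.}
Let $c<M$. If $c=w(m)$ for an integer $m$, append the row formed by the $T(1+\theta T^m)$,
$\theta\in\kappa$. The rows now describe $G_c$ modulo $G_c^{m(c+1)}$, which acts trivially on
$\kappa$. For $a\in\kappa$, the orbit $G_c^ma$ is the union of the sets $\gamma G_c^{m+1}a$
with $\gamma$ in row $m$. Going from the last row to the first we compute all these orbits, and
for each point a group element carrying $a$ to it. As $q$ is fixed, this takes $O(1)$
compositions for each row.

Let $a_0$ be the least element of $\Omega_c$, and let $F$ carry $a_0$ to $f[c]$. Replace $\pi$
by $Reduce(F(\pi),c+1)$. The digit of level $c$ becomes $a_0$. The lower digits are unchanged,
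so the polynomials in the table still describe $G_c$, with the same action.

For an entry $\gamma$ of row $m$, the class $\gamma G_c^{m+1}$ meets the stabilizer of $a_0$
exactly when $\gamma\gamma'a_0=a_0$ for one of the computed points $\gamma'a_0$ of
$G_c^{m+1}a_0$. In this case we replace $\gamma$ by $\gamma\gamma'$, and otherwise we discard
it. We drop the rows left with a single entry. Since the stabilizer is the image of $G_{c+1}$,
we obtain a table of level $c+1$, and we have reached level $c+1$.

\begin{algorithm}[H]
\caption{Canonical polynomial}\label{alg_can}
\begin{algorithmic}
\STATE $\pi\gets Reduce(\theta\pi,n+1)$, with $\theta\in\kappa^\times$ such that
  $\theta^nf[n]$ is least
\STATE $c\gets n+1$,\quad $table\gets\{\zeta T:\zeta\in\kappa,\ \zeta^n=1\}$
\STATE skip
\WHILE{$c<M$}
\STATE select, then skip
\ENDWHILE
\RETURN $f\bmod J_M$, $\pi$, $table$
\end{algorithmic}
\end{algorithm}

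The loop is executed at most $s+\log_2n$ times, each time with $O(\log n)$ compositions and
reductions, so the algorithm is fast. By \eqref{eq_aut} the final table gives generators of
$\Aut(L/K)$, whose order is the product of the lengths of the rows.

The same computation lists the canonical polynomials with a given function $\phi$, by orderly
generation in the sense of \cite{Rea78}. We \emph{complete} an initial segment of digits by
taking each later digit as small as \S\ref{sec_box} permits. Suppose that the segment is
permitted by \S\ref{sec_box} and satisfies the conditions for being canonical. Then its
completion is canonical, because a smaller polynomial generating the same field also has
function $\phi$, and so would have to differ within the segment.

The first polynomial of the list is the completion of the empty segment. Given a canonical $f$,
Algorithm \ref{alg_can} provides a table at each level $c<M$, hence by \eqref{eq_action} all
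the orbits of $G_c$ on $\kappa$. Take the largest $c<M$ at which some permitted digit $a>f[c]$
is least in its orbit (in its class modulo $n$-th powers, if $c=n$). The successor of $f$ is
obtained by putting the least such $a$ at level $c$ and completing. If there is no such $c$ the
list is finished.

\begin{theo}\label{theo2}
Let $K$ be a fixed local field. From an Eisenstein polynomial of degree $n$ and different
exponent $d$ generating $L$, one can compute deterministically the canonical polynomial of $L$,
the order of $\Aut(L/K)$, and modulo $\kp^{d+1}$ a root of the canonical polynomial and
generators of $\Aut(L/K)$, with
\begin{itemize}
\item $n(\log n)^{O(1)}$ bit operations if $K$ has characteristic $0$,
\item $O(d^{1+\varepsilon})$ bit operations, for any $\varepsilon>0$, if $K$ has characteristic
  $p$.
\end{itemize}
In particular one can decide in this time whether $L/K$ is Galois, and whether two Eisenstein
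polynomials generate isomorphic extensions. The isomorphism classes with a given Hasse-Herbrand
function can be listed without repetitions, with the same bound on the time between consecutive
outputs.
\end{theo}

\section{Number of canonical polynomials}

Let $\cN_K(\phi)$ be the number of canonical polynomials with Hasse-Herbrand function $\phi$,
that is the number of isomorphism classes of totally ramified extensions with this function.
Let $\km_K(\phi)$ be the sum of $1/\#\Aut(L/K)$ over the same classes. Note that $\phi$
determines $n$ and $d$. In this section auxiliary extensions may have degree $1$.

Suppose that $\phi$ occurs. With the terminology of \S\ref{sec_box} put
\[
  \cS=\{c-n:c\text{ allowed}\},\qquad\cV=\{c-n:c>n\text{ required}\},
\]
and let $\gap(\cS)$ be the number of positive integers outside $\cS$. By \cite{Ser78}, an
Eisenstein polynomial with independent uniform digits generates a given class $L$ with
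probability $q^{n-1-d}/\#\Aut(L/K)$. This gives the known formula
\begin{equation}\label{eq_mass}
  \km_K(\phi)=q^{d-n+1-\gap(\cS)}(1-q^{-1})^{\#\cV}.
\end{equation}
Write $c\preceq c'$ if $c\leq c'$ and $\min\{v_p(c),s\}\leq\min\{v_p(c'),s\}$. This order is
invariant under translation by multiples of $p^s$. If $c$ is allowed and $c\prec c'$, then $c'$
is allowed and not required. So for each $\cV'\subseteq\cV$ the set $\cS\setminus\cV'$ contains
$0$ and is upward closed for $\preceq$.

\subsection{Counting characters}
We begin as in \cite{Mon11}. A class $L$ has $n/\#\Aut(L/K)$ members in a separable closure, so
$n\cN_K(\phi)$ is the number of pairs $(L,\sigma)$ with $\sigma\in\Aut(L/K)$. By local class
field theory, such a pair corresponds to the fixed field $F$ of $\sigma$ together with a
character $F^\times\to\Q/\Z$ which has order $[L:F]$ both on $F^\times$ and on $\cO_F^\times$.
Its restriction $\chi$ to $\cO_F^\times$ determines $\phi_\chi=\phi_{L/F}$, and each $\chi$ has
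$[L:F]$ extensions of the same order. Therefore
\begin{equation}\label{eq_burnside}
  \cN_K(\phi)=\sum_F\frac{\#\{\chi:\phi_{F/K}\circ\phi_\chi=\phi\}}{\#\Aut(F/K)},
\end{equation}
where $F$ runs over the classes of totally ramified extensions of $K$.

From now on $U_i$ denotes the unit filtration of $F$. Let $h$ be the order of $\chi$ on
$\kappa^\times$, and let $a_l$ be the least integer $\geq1$ such that $p^l\chi$ is trivial on
$U_{a_l}$. The unit filtration corresponds to the upper ramification filtration, so the inverse
of $\phi_\chi$ is
\[
  \psi_{h,a}(r)=h\int_0^rp^{\#\{l\,:\,1<a_l\leq\lceil z\rceil\}}\,dz.
\]
In \eqref{eq_burnside} we have $h\mid\gcd(n,q-1)$, $d\geq a_0\geq a_1\geq\cdots$, and $a_l=1$
for $l\geq s$. For any sequence $a$ of positive integers ending with $1$'s, the characters of
$U_1$ whose sequence is termwise $\leq a$ are those trivial on $N_a=\prod_lU_{a_l}^{p^l}$. Put
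\[
  E(\phi',a)=\sum_{F:\ \phi_{F/K}=\phi'}\frac{(U_1:N_a)}{\#\Aut(F/K)},
\]
which is $0$ if $\phi'$ does not occur. By inclusion-exclusion
\begin{equation}\label{eq_count}
  \cN_K(\phi)=\sum_{h\mid\gcd(n,q-1)}\#(\Z/h\Z)^\times
  \sum_{d\geq a_0\geq\dots\geq a_{s-1}\geq1}\ \sum_\epsilon(-1)^{\sum\epsilon_l}\,
  E(\phi\circ\psi_{h,a},\,a-\epsilon),
\end{equation}
where $\epsilon$ runs over the vectors in $\{0,1\}^s$ with $a_l-\epsilon_l\geq1$ for all $l$.

\subsection{The index of $N_a$}
Put $e=e_F$, $e^*=pe/(p-1)$ and $\Pi(i)=\min\{pi,i+e\}$, and let $\cT$ be the set of positive
integers $<e^*$ and prime to $p$. Writing $\Pi^j$ for the $j$-th iterate, define
\[
  k(i)=\min\{l+j:\Pi^j(i)\geq a_l\},\qquad D=\sum_{i\in\cT}k(i).
\]
The function $k$ is non-increasing, and $k(i)\leq j+k(\Pi^j(i))$. In characteristic $0$ define
also
\[
  \delta=k(e^*),\qquad\cB=\{ip^j:i\in\cT,\ j\geq k(i)-\delta\}\cup\{c\in\Z:c\geq e^*\}.
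\]
These data depend only on $e$ and $a$. We have
\begin{equation}\label{eq_B}
  c\in\cB,\quad c\leq c',\quad v_p(c)\leq v_p(c')\quad\Longrightarrow\quad c'\in\cB.
\end{equation}
Indeed, if $c=ip^j$ and $c'=i'p^{j'}<e^*$, then $\Pi^{j'-j}(i')\geq i$, so
$k(i')\leq j'-j+k(i)\leq j'+\delta$.

\begin{lemma}\label{lem_index}
If $F$ has no root of unity of order $p$, then $(U_1:N_a)=q^D$. Otherwise put
$N_\cB=U_{e^*}\prod_{i\in\cT}U_i^{p^{k(i)-\delta}}$. Then $v_F(u-1)\in\cB$ for each $u\neq1$ in
$N_\cB$, and
\[
  (U_1:N_a)=q^D\cdot\#\{\zeta\in N_\cB:\zeta^{p^\delta}=1\}.
\]
\end{lemma}

\begin{proof}
We use the standard generators of $U_1$ \cite[Chap. I, \S\S5--6]{FV02}. For each $i\in\cT$ take
units of level $i$ forming an $\F_p$-basis of $U_i/U_{i+1}$, and in the second case add one
suitable unit of level $e^*$. The $p^j$-th powers of the generators of level $i$, for
$\Pi^j(i)\geq b$, generate $U_b$ topologically. So $N_a$ is generated by their $p^{k(i)}$-th
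powers. In the first case the generators form a topological $\Z_p$-basis, and we are done.

In the second case let $N'$ be generated by their $p^{k(i)-\delta}$-th powers, so that
$N_a=(N')^{p^\delta}$. The inequalities for $k$ show that $N'$ contains
$U_b^{p^{k(b)-\delta}}$ for each $b\leq e^*$, hence $N'=N_\cB$. For $c=ip^j<e^*$, the $p^j$-th
powers of the generators of level $i$ form a basis of $U_c/U_{c+1}$. This gives the assertion
on valuations, and $(U_1:N')=\prod_{i\in\cT}q^{k(i)-\delta}=q^{D-e\delta}$. Finally $N'$ has
$\Z_p$-rank $[F:\Q_p]$, so $(N':(N')^{p^\delta})$ is $q^{e\delta}$ times the order of its
$p^\delta$-torsion.
\end{proof}

\subsection{Position of a root of unity}
It remains to find how often a root of unity lies in $N_\cB$. Pagano \cite{Pag22} studies the
distribution of the filtered module $U_1$ by revealing the digits of an Eisenstein polynomial
one at a time. We borrow this idea, but we need the distribution conditioned on the
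Hasse-Herbrand function.

Assume that $K$ has characteristic $0$ and $p\nmid e_K$. Let $\zeta$ be a root of unity of
order $p^j$, $j\geq1$, and let $t$ be a uniformizer of $K_j=K(\zeta)$. The valuation $e'$ of
$\zeta-1$ in $K_j$ is prime to $p$. In this subsection $f$ is an Eisenstein polynomial of
degree $n$ over $K_j$, $s=v_p(n)$, $x$ is a root and $F=K_j(x)$. Then
\[
  \nu=v_F(\zeta-1)=ne'=e^*/p^j
\]
divides $e$, and $v_p(\nu)=s$. Let $\cS\ni0$ be any cofinite set of non-negative integers which
is upward closed for $\preceq$. We take $f$ uniformly at random among the Eisenstein
polynomials with digits supported on $n+\cS$.

Put $\cA=(\nu+\cS)\cup\{c:c\geq e^*\}$, and put $c^+=e+c/p$ for $p\mid c$. Note that
$c<c^+<e^*$ when $c<e^*$. The \emph{chain} of an element of $\cA$ starts at that element, and
passes from a term $c$ to $c^+$ as long as
\[
  c\in\cB,\qquad p\mid c,\qquad c^+\notin\cA.
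\]
We call the element \emph{blocked} if the last term of its chain is not in $\cB$.

\begin{prop}\label{prop_density}
The probability that $\zeta\in N_\cB$ is
\[
  P_j(\cS,\cB)=\begin{cases}0&\text{if $\nu$ is blocked,}\\
  q^{-\#\{c\in\cA\,:\,c\text{ is blocked}\}}&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
\emph{Step 1: expansions in $x$.} We condition on $f[n]$. A sum of two non-negative integers is
$\succeq$ one of them, so $\cS$ is closed under addition. Hence the power series in $X$ over
the Witt ring $W(\kappa)$ which are supported on $\cS$ form a complete local ring $A$. It
contains $X^n$ and $X^e$. By Hensel's lemma the equation
\[
  1+\sum_cf[c]\,\tau^{\lfloor c/n\rfloor}X^{c-n}=0
\]
has a unique solution $\tau\in A^\times$, and $\tau(x)=t/x^n$. Now $\zeta-1$ and $p$ are powers
of $t$ times invertible power series in $t$. So $(\zeta-1)/x^\nu$ and $p/x^e$ are values at $x$
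of units of $A$. Substituting repeatedly the expression of $p$, we get expansions with
multiplicative representatives
\[
  \zeta=1+\sum_{c\in\nu+\cS}z_cx^c,\qquad p=\sum_{r\in\cS}u_rx^{e+r},\qquad z_\nu u_0\neq0.
\]
Here $z_{\nu+r}$ and $u_r$ depend only on the digits of $f$ of level $\leq n+r$. Since
$p\nmid e'$, for $r>0$ the residue $z_{\nu+r}$ is a non-zero constant times $f[n+r]$, plus a
function of the lower digits. Consequently the $z_c$ with $c\in\nu+\cS$ and $c>\nu$ are
independent and uniform, and $u_r$ is a function of the $z_c$ with $c\leq\nu+r$.

\emph{Step 2: the chains.} The chains are disjoint, because $c\mapsto c^+$ is injective. Let
$\cC$ be their union, and for $c\in\cC$ let $o(c)\leq c$ be the first term of the chain
containing $c$. We claim:
\begin{itemize}
\item[$(*)$] Let $c\in\cC$ and $c'>c$, with $c\preceq c'$ or $c'\in\cA$. Then $c'\in\cC$ and
$o(c')-o(c)\geq c'-c$, and the inequality is strict if $c\notin\cA$.
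\end{itemize}
This is clear if $c'\in\cA$. Otherwise $c\notin\cA$ as well, since $\cA$ is upward closed, and
$v_p(c)\leq v_p(c')<s\leq v_p(e)$. Then $c=c_1^+$ with $c_1=p(c-e)\in\cC\cap\cB$. The integer
$c_1'=p(c'-e)>c_1$ has $v_p(c_1')=v_p(c')+1\geq v_p(c_1)$. So $c_1'\in\cB$ by \eqref{eq_B}, and
$c_1'\in\cC$ by induction on $c$. Thus $c'$ follows $c_1'$ in its chain, and
$o(c')-o(c)=o(c_1')-o(c_1)\geq p(c'-c)$. This proves $(*)$.

Let $c,c'\in\cC$ and $r\in\cS$. Either $c+r\succeq c$ or $c+r\succeq\nu+r\in\cA$, and $c+c'$ is
$\succeq c$ or $\succeq c'$. So both sums are in $\cC$, and
\begin{equation}\label{eq_o1}
  o(c+r)\geq o(c)+r,\qquad o(c+c')\geq o(c)+o(c').
\end{equation}
Suppose further that $c\in\cB$, $c<e^*$ and $p\mid c$, and let $1\leq l<p$. Then $c^+\in\cC$
and $e+lc/p\succeq c^+$. Moreover $o(c^+)>o(c)$ if $c^+\in\cA$, and $o(c^+)=o(c)$ otherwise. By
$(*)$, we have $e+lc/p+r\in\cC$ and
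\begin{equation}\label{eq_o2}
  o(e+lc/p+r)>o(c)+r,\qquad\text{unless }l=1,\ r=0\text{ and }c^+\notin\cA.
\end{equation}

\emph{Step 3: a filtration.} We work modulo $x^{e^*}$, as we may since
$N_\cB\supseteq U_{e^*}$. For $b\geq\nu$ let $H_b$ be the set of units $1+\sum y_cx^c$, with
$y_c\in\kappa$ and the sum restricted to the $c\in\cC$ with $o(c)\geq b$. We apply
\eqref{eq_o1} to products of monomials and to the carries $px^c=\sum u_rx^{c+e+r}$. It shows
that $H_b$ is a group, and that a class of $H_\nu/H_{b+1}$ is described by the $y_c$ with
$o(c)\leq b$. It also shows, for $b\in\cA$ and $b<e^*$, that $H_b/H_{b+1}$ is the additive
group of vectors over $\kappa$ indexed by the chain of $b$. We have $\zeta\in H_\nu$,
$H_{e^*}=1$, and $H_b=H_{b+1}$ for $b\notin\cA$.

For $c=ip^k\in\cC\cap\cB$ with $i\in\cT$ and $c<e^*$, and for $y\in\kappa$, consider the
element $\omega_c(y)=(1+yx^i)^{p^k}$ of $N_\cB$. If $k\geq1$ it equals
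$(1+y^{p^{k-1}}x^{c/p})^p$, because $2e\geq e^*$. By \eqref{eq_o2} it lies in $H_{o(c)}$. Its
class modulo $H_{o(c)+1}$ has coordinate $y^{p^k}$ at $c$, coordinate $u_0y^{p^{k-1}}$ at the
next term of the chain if there is one, and no other non-zero coordinate.

The first term of $u-1$, for $u\in N_\cB$, has its exponent in $\cB$ by Lemma \ref{lem_index}.
Cancelling first terms, we see that $N_\cB\cap H_b$ is generated by the $\omega_c(y)$ with
$o(c)\geq b$. So its image in $H_b/H_{b+1}$ is everything if $b$ is not blocked. If $b$ is
blocked, the last term of the chain provides no generator. Solving from the last coordinate
backwards, we see that the image is then a complement of the first coordinate axis.

\emph{Step 4: conclusion.} The class of $\zeta$ in $H_\nu/H_{\nu+1}$ is a non-zero point of the
first axis. So $\zeta\in N_\cB H_{\nu+1}$ if and only if $\nu$ is not blocked.

Now let $b\in\cA$ with $\nu<b<e^*$. By \eqref{eq_o1} and \eqref{eq_o2}, the $u_r$ with
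$r\geq b-\nu$ affect the carries and the $\omega_c(y)$ only at exponents with $o>b$. Hence the
group law on the vectors describing $H_\nu/H_{b+1}$, and the image of $N_\cB\cap H_\nu$ in this
group, depend only on the $z_c$ with $c<b$. Fix these. As $z_b$ varies, the class of $\zeta$
runs over a coset of the first axis of $H_b/H_{b+1}$. So the event $\zeta\in N_\cB H_b$ does
not depend on $z_b$. When it holds, we have $\zeta\in N_\cB H_{b+1}$ for exactly one value of
$z_b$ if $b$ is blocked, and for all values otherwise. We multiply these conditional
probabilities.
\end{proof}

\subsection{The formula}
Suppose that $\phi''$ occurs over $K_j$, and let $n,d,\cS,\cV$ be its data. We apply Serre's
formula as in \eqref{eq_mass}, with inclusion-exclusion over the required digits. The sum of
$1/\#\Aut(F/K_j)$ over the classes with function $\phi''$ and $\zeta\in N_\cB$ is then
\begin{equation}\label{eq_massB}
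  \km_{K_j}(\phi'';\cB)=q^{d-n+1-\gap(\cS)}\sum_{\cV'\subseteq\cV}(-q)^{-\#\cV'}
  P_j(\cS\setminus\cV',\cB).
\end{equation}
We put $\km_{K_j}(\phi'';\cB)=0$ if $\phi''$ does not occur.

A totally ramified extension of $K$ can contain $K_j$ only if $K_1/K$ is totally ramified
(possibly trivial). In this case put $g=\gcd(e_K,p-1)$. By tame base change from
$\Q_p(\zeta)/\Q_p$, the extension $K_j/K$ is totally ramified of degree $p^{j-1}(p-1)/g$, and
\[
  \psi_{K_j/K}(r)=\frac{p-1}g\int_0^rp^{\min\{j,\lceil z/e_K\rceil\}-1}\,dz.
\]
So the number of roots of unity of order $p^j$ in $F$ is $g$ times the number of $K$-embeddings
$K_j\to F$, and either all or none of them lie in $N_\cB$. Summing over the classes $F/K$ and
the embeddings with weight $1/\#\Aut(F/K)$ is the same as summing over the classes $F/K_j$ with
weight $1/\#\Aut(F/K_j)$. Together with Lemma \ref{lem_index} this proves the formula below.

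\begin{theo}\label{theo3}
Assume that $K$ has characteristic $p$ or that $p\nmid e_K$. The number $\cN_K(\phi)$ of
isomorphism classes of totally ramified extensions of degree $n\geq2$ with Hasse-Herbrand
function $\phi$ is given by \eqref{eq_count}, where for $\phi'$ occurring in degree $n'$ we
have
\[
  E(\phi',a)=q^D\Big(\km_K(\phi')+g\sum_{j=1}^\delta
  \km_{K_j}(\psi_{K_j/K}\circ\phi';\cB)\Big).
\]
Here $D$, $\delta$ and $\cB$ are formed from $a$ and $e=n'e_K$, and the masses are given by
\eqref{eq_mass} and \eqref{eq_massB}. The sum over $j$ is omitted unless $K$ has characteristic
$0$ and $K_1/K$ is totally ramified.

In particular $\cN_K(\phi)$ is a polynomial in $q$ with integer coefficients, which depends
only on $\phi$, $p$, $e_K$, $\gcd(n,q-1)$ and on whether that sum is omitted.
\end{theo}

For the last assertion, the formula visibly gives a Laurent polynomial. The listed data are
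preserved by unramified extensions of large prime degree. So this Laurent polynomial takes
integer values at arbitrarily large $q$, and it has no negative powers.

As an example take $K=\Q_2$, $n=4$ and breaks $2$ and $4$. Three sequences contribute to
\eqref{eq_count}. The sequence $a=(1,1)$ gives $\km_K(\phi)=8$. For $a=(5,1)$ the field $F$ is
quadratic with break $2$, and we get $16-8=8$. For $a=(4,3)$ we have $F=\Q_2$, and we get
$8-4-4+4=4$. So the $32$ reduced polynomials generate $20$ classes, as announced in Remark
\ref{rmk_box}.

\begin{remark}
Extensions with residue degree $r>1$ need no further work. Let $K^{(r')}$ be the unramified
extension of degree $r'$. In the proof of \eqref{eq_burnside} the field $F$ now has some
residue degree $r'\mid r$, and a character of $\cO_F^\times$ of order $m$ has
$m\cdot\#(\Z/(r/r')\Z)^\times$ extensions of order $mr/r'$. So the number of classes with
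residue degree $r$ and function $\phi$ is
\[
  \frac1r\sum_{r'\mid r}\#(\Z/(r/r')\Z)^\times\cdot\cN_{K^{(r')}}(\phi).
\]
\end{remark}

\begin{remark}
Formula \eqref{eq_count} and Lemma \ref{lem_index} hold for every $K$. When $K$ is wildly
ramified over $\Q_p$ the valuation $e'$ can be divisible by $p$, and then the digits $z_c$ in
Step 1 are no longer independent and uniform. We have not evaluated the probability that
$\zeta\in N_\cB$ in this case, and we do not know which invariants of $K$ determine it.
\end{remark}

\begin{thebibliography}{GJK{\etalchar{+}}26}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[Ama71]{Ama71}
S. Amano, \emph{Eisenstein equations of degree $p$ in a $\mathfrak p$-adic field}, J. Fac. Sci.
Univ. Tokyo Sect. IA Math. \textbf{18} (1971), 1--21.

\bibitem[BK78]{BK78}
R. P. Brent and H. T. Kung, \emph{Fast algorithms for manipulating formal power series}, J. ACM
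\textbf{25} (1978), 581--595.

\bibitem[FK21]{FK21}
E. Fejzullahu and K. Keating, \emph{Extensions of local fields given by 3-term Eisenstein
polynomials}, arXiv:2101.01858.

\bibitem[FV02]{FV02}
I. B. Fesenko and S. V. Vostokov, \emph{Local fields and their extensions}, 2nd ed., American
Mathematical Society, 2002.

\bibitem[GJK+25]{GJK25}
J. Gu\`ardia, J. W. Jones, K. Keating, S. Pauli, D. P. Roberts and D. Roe, \emph{Families of
$p$-adic fields}, arXiv:2507.02360.

\bibitem[GJK+26]{GJK26}
J. Gu\`ardia, J. W. Jones, K. Keating, S. Pauli, D. P. Roberts and D. Roe, \emph{Distinguished
defining polynomials for extensions of $p$-adic fields}, arXiv:2606.01453.

\bibitem[HK04]{HK04}
X.-D. Hou and K. Keating, \emph{Enumeration of isomorphism classes of extensions of $p$-adic
fields}, J. Number Theory \textbf{104} (2004), 14--61.

\bibitem[Kea17]{Kea17}
K. Keating, \emph{Perturbing Eisenstein polynomials over local fields}, arXiv:1701.01978.

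\bibitem[KL24]{KL24}
Y. Kinoshita and B. Li, \emph{Power series composition in near-linear time}, arXiv:2404.05177.

\bibitem[KU11]{KU11}
K. S. Kedlaya and C. Umans, \emph{Fast polynomial factorization and modular composition}, SIAM
J. Comput. \textbf{40} (2011), 1767--1802.

\bibitem[Mon11]{Mon11}
M. Monge, \emph{Determination of the number of isomorphism classes of extensions of a
$\mathfrak p$-adic field}, J. Number Theory \textbf{131} (2011), 1429--1434.

\bibitem[Mon14]{Mon14}
M. Monge, \emph{A family of Eisenstein polynomials generating totally ramified extensions,
identification of extensions and construction of class fields}, Int. J. Number Theory
\textbf{10} (2014), 1699--1727; statements numbered as in arXiv:1109.4617.

\bibitem[Pag22]{Pag22}
C. Pagano, \emph{Jump sets in local fields}, J. Algebra \textbf{593} (2022), 398--476.

\bibitem[PS17]{PS17}
S. Pauli and B. Sinclair, \emph{Enumerating extensions of $(\pi)$-adic fields with given
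invariants}, Int. J. Number Theory \textbf{13} (2017), 2007--2038.

\bibitem[Rea78]{Rea78}
R. C. Read, \emph{Every one a winner, or how to avoid isomorphism search when cataloguing
combinatorial configurations}, Ann. Discrete Math. \textbf{2} (1978), 107--120.

\bibitem[Ser78]{Ser78}
J.-P. Serre, \emph{Une ``formule de masse'' pour les extensions totalement ramifi\'ees de
degr\'e donn\'e d'un corps local}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{286} (1978),
1031--1036.

\bibitem[Sim70]{Sim70}
C. C. Sims, \emph{Computational methods in the study of permutation groups}, Computational
problems in abstract algebra, Pergamon, 1970, pp. 169--183.

\bibitem[Sin15]{Sin15}
B. Sinclair, \emph{Counting extensions of $\mathfrak p$-adic fields with given invariants},
arXiv:1512.06946.

\end{thebibliography}

\end{document}
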